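\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title{Holonomic orthogonal polynomials and the Laguerre--Hahn class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all orthogonal polynomials that satisfy linear difference
equations of a fixed, arbitrary order, with polynomial coefficients that may
depend on the index but have bounded degree. They are the Laguerre--Hahn
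polynomials of some integer step. If $k$ is the least step, the minimal order
is $2k$ in the semiclassical case and $4k$ otherwise. For differential
equations we prove the conjecture of Magnus that order four characterizes the
Laguerre--Hahn class. Order five is still sufficient, and order six is not.
\end{abstract}

\noindent Keywords: discrete orthogonal polynomials, semiclassical
functionals, Laguerre--Hahn functionals, holonomic equations, Pearson equation

\smallskip
\noindent MSC-class: 33C47 (Primary), 42C05, 39A06, 12H05, 12H10 (Secondary)

\section{Introduction}

The classical discrete orthogonal polynomials can be approached from two
sides \cite{NSU}. They solve a second order difference equation, and their
weights solve a first order one, the Pearson equation. Allowing coefficients of
any degree in the Pearson equation leads to the discrete semiclassical
functionals. Dominici and Marcell\'an obtained the canonical families of class
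one \cite{DM1} and of class two \cite{DM2}, and several of these families are
governed by discrete Painlev\'e equations \cite{SVA}. The second order equation
survives in this setting, with coefficients that depend on the index $n$ but
have bounded degree. Such a holonomic equation characterizes the semiclassical
functionals \cite{MS}.

A larger class appears when the Stieltjes function is allowed to satisfy a
Riccati equation. These are the Laguerre--Hahn functionals \cite{Mag84,FM}.
Their orthogonal polynomials satisfy holonomic equations of order four, both
for the derivative \cite{Mag84,KMR} and for difference operators
\cite{FRH,Ban,MMRR}.

The converse problem is to find all orthogonal polynomials that satisfy
holonomic equations of some order. For the derivative it goes back to Hahn
\cite{Hahn78,Hahn83}, whose result is usually quoted as saying that the
minimal order is two or four (see \cite[Section 1]{MMRR}). A conjecture going
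back to Magnus \cite{Mag84} states that a fourth order equation forces the
functional to be Laguerre--Hahn. It is listed as open in the recent papers
\cite{KMR,KR}. For difference equations we know of no converse beyond order
two. The question differs from the Bochner--Krall problem \cite{CS}, where the
polynomials are eigenfunctions of one fixed operator. Here nothing is assumed
about the way the coefficients depend on $n$.

In this paper we solve the problem on the uniform lattice for every order. A
regular functional has holonomic difference equations if and only if it is
Laguerre--Hahn for some integer step, and the least step determines the
minimal order once we know whether the functional is semiclassical for that
step (Theorem \ref{main}). For positive, exponentially decreasing weights on
the nonnegative integers, only hypergeometric weights and their interlacings
occur, up to finitely many masses (Corollary \ref{weights}). For the derivative
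we prove the conjecture of Magnus, even for equations of order five (Theorem
\ref{cont}). This is sharp. A variant of a measure constructed by Magnus
\cite{Mag95} has minimal order six and is not Laguerre--Hahn (Theorem
\ref{six}). Thus the usual formulation of Hahn's theorem is false if one
assumes only that the degrees are bounded. We do not use Hahn's theorem.

Elimination, in the spirit of Hahn, produces Laguerre--Hahn structure relations
on long intervals of indices. The difficulty is that different intervals may
carry different relations, and most of the proof is devoted to excluding this.
We handle the bounds with an ultrapower, as van den Dries and Schmidt
\cite{DS} did for polynomial ideals.

Section 2 fixes the notation. In Section 3 we put the structure relations in
matrix form and extract them from holonomic equations. Section 4 contains the
classification in the discrete case. Section 5 treats the derivative and does
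not depend on Section 4.

\section{Preliminaries}

Let $\LL$ be a regular linear functional on $\CC[x]$ with moments $\mu_n$. Its
monic orthogonal polynomials satisfy \cite{Chi}
\begin{equation}
P_{n+1}=(x-b_n)P_n-\gamma_nP_{n-1},\qquad P_{-1}=0,\quad P_0=1, \label{ttrr}
\end{equation}
with $\gamma_n\neq0$ and $\gamma_0=\mu_0$. The formal Stieltjes function is
$S(x)=-\sum_{n\geq0}\mu_nx^{-n-1}$. We write $\sigma_kf(x)=f(x+k)$,
$D_k=(\sigma_k-1)/k$, $\Delta=D_1$ and $Df=f'$. The degree of a series in
$\CC((1/x))$ is its highest exponent, with $\deg0=-\infty$. The degree of a
vector or matrix is the largest degree of its entries.

\begin{definition}
Let $\partial=\sigma_1$ (resp.\ $\partial=D$). We call $\LL$
$\Delta$-holonomic (resp.\ $D$-holonomic) of order $r$ if there is an integer
$d$ such that, for every $n$,
\begin{equation}
\sum_{j=0}^{r}c_{j,n}(x)\,\partial^jP_n(x)=0 \label{hol}
\end{equation}
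with polynomials $c_{0,n},\ldots,c_{r,n}$ of degree at most $d$, not all zero.
The least such $r$ is the minimal order.
\end{definition}

Writing (\ref{hol}) in powers of $\Delta$ instead of $\sigma_1$ gives the same
notion.

\begin{definition}
Let $k$ be a positive integer. We call $\LL$ $D_k$-Laguerre--Hahn (resp.\
$D$-Laguerre--Hahn) if
\begin{equation}
c_0\,S\,\sigma_kS+c_1\,\sigma_kS+c_2S+c_3=0\quad
(\text{resp. }c_0S^2+c_1S'+c_2S+c_3=0) \label{ric}
\end{equation}
for some polynomials $c_j$, not all zero. If one can take $c_0=0$, then $\LL$
is $D_k$-semiclassical (resp.\ $D$-semiclassical).
\end{definition}

The case $c_0=0$ is equivalent to a Pearson equation for $\LL$ \cite{Mar,MS}.
In the differential case we may assume $c_1\neq0$, since a quadratic $S$
satisfies $S'\in\CC(x)+\CC(x)S$.

The functions of the second kind
$Q_n(x)=\sum_{j\geq n}\langle\LL,t^jP_n(t)\rangle x^{-j-1}$, with $Q_{-1}=1$,
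satisfy the recurrence (\ref{ttrr}) and have degree $-n-1$. Put
\[
Y_n=\begin{pmatrix}P_n\\P_{n-1}\end{pmatrix},\quad
E_n=\begin{pmatrix}Q_n\\Q_{n-1}\end{pmatrix},\quad
T_n=\begin{pmatrix}x-b_n&-\gamma_n\\1&0\end{pmatrix},
\]
$\Psi_n=(Y_n,E_n)$ and $\Pi_n=T_{n-1}\cdots T_0$. Then $\Psi_n=\Pi_n\Psi_0$,
the matrices $\Pi_n^{\pm1}$ are polynomial, and $\det\Psi_n$ is a nonzero
constant. Comparing degrees gives
\begin{equation}
\Psi_n=U_n\,\mathrm{diag}(x^n,x^{-n}),\qquad U_n\in GL_2(\CC[[1/x]]).
\label{fact}
\end{equation}

\begin{lemma}\label{degrees}
Let $v_m=\Pi_mv_0$, where $v_0\neq0$ is a polynomial vector. Then
\[
|m-n|-\deg v_n-1\leq\deg v_m\leq|m-n|+\deg v_n .
\]
If $\lambda\neq0$ is a polynomial row of degree $j$, then
$\deg(\lambda E_n)\geq-n-j-1$, and $\deg(\lambda Y_n)\geq n-j-1$ for $n>j$. In
particular, $S$ is not rational.
\end{lemma}

\begin{proof}
Write $v_m=fY_m+gE_m$ and $j=\deg v_n$. By (\ref{fact}),
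\[
0\leq\deg v_m=\max(\deg f+m,\ \deg g-m).
\]
Taking $m=n+j+1$ gives $\deg f\geq-n-j-1$. If $n>j$, taking $m=n-j-1$ gives
$\deg g\geq n-j-1$. The first assertion follows. For the second, choose $v_n$
so that $\lambda z=\det(v_n,z)$. Then $\lambda E_n=f\det\Psi_n$ and
$\lambda Y_n=-g\det\Psi_n$.
\end{proof}

\section{Laguerre--Hahn functionals and connections}

\subsection{The direct problem}

\begin{definition}
A connection of step $k\geq1$ is a sequence $A_n\in GL_2(\CC(x))$ with
$A_{n+1}T_n=\sigma_k(T_n)A_n$. A differential connection is a sequence of
operators $\DD_n=D-A_n$, with $A_n\in M_2(\CC(x))$ and
$\DD_{n+1}T_n=T_n\DD_n$. An endomorphism is a sequence
$\Theta_n\in M_2(\CC(x))$ with $\Theta_{n+1}T_n=T_n\Theta_n$. The matrix
\[
\begin{pmatrix}\alpha&\beta\\ \eta&\delta\end{pmatrix}
=\sigma_k(\Psi_n)^{-1}A_n\Psi_n,\quad\text{resp. }\Psi_n^{-1}(\DD_n\Psi_n),
\quad\text{resp. }\Psi_n^{-1}\Theta_n\Psi_n,
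\]
does not depend on $n$ and is called the symbol.
\end{definition}

Each of these sequences is determined by its value at one index, and a common
denominator of the entries at one index serves for all indices. For a
connection of step $k$, the determinant $\det A=\alpha\delta-\beta\eta$ is
independent of $n$, and (\ref{fact}) gives
\begin{equation}
\deg A_n=\max(\deg\alpha,\ \deg\delta,\ \deg\beta+2n,\ \deg\eta-2n).
\label{degA}
\end{equation}
The same formula holds for $\Theta_n$. For a differential connection it holds
for $A_n-\Psi_n'\Psi_n^{-1}$, and $\deg(\Psi_n'\Psi_n^{-1})<0$.

Let $A_0=(a_{ij})$. Since $Y_0=(1,0)^T$ and $E_0=(-S,1)^T$, we have
$\eta=\pm a_{21}$ and
\begin{equation}
\begin{aligned}
\beta&=-a_{21}S\,\sigma_kS+a_{22}\sigma_kS-a_{11}S+a_{12},\\
\text{resp. }\beta&=a_{21}S^2-S'+(a_{11}-a_{22})S-a_{12}.
\end{aligned}\label{beta}
\end{equation}
The first expression factors when $A_0$ has rank one, so it cannot vanish in
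that case. Hence $\LL$ is Laguerre--Hahn if and only if there is a connection
with $\beta=0$, and semiclassical if and only if there is one with
$\beta=\eta=0$. This yields the known direct result \cite{Mag84,FRH,MS}.

\begin{proposition}\label{direct}
A $D_k$-Laguerre--Hahn functional is $\Delta$-holonomic of order $4k$, and a
$D_k$-semiclassical one of order $2k$. For $D$ the orders are $4$ and $2$.
\end{proposition}

\begin{proof}
If $\beta=0$, the numerators and denominators of the $A_n$ have bounded degree
by (\ref{degA}). We have $\sigma_k\Pi_n=A_n\Pi_nA_0^{-1}$, resp.\
$\Pi_n'=A_n\Pi_n-\Pi_nA_0$. This is a first order system of bounded degree for
the four entries of $\Pi_n$, one of which is $P_n$, and elimination gives
(\ref{hol}). If $\eta=0$, the first column of $\Pi_n$ satisfies a system of its
own.
\end{proof}

\subsection{Infinite indices}

Fix a nonprincipal ultrafilter on $\mathbb{N}$. Let $C$, $\Omega$ and
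$\Omega_\infty$ be the ultrapowers of $\CC$, $\CC(x)$ and $\CC((1/x))$. From
now on an \emph{index} is an element of the ultrapower of $\mathbb{N}_0$, and
degrees take values in the ultrapower of $\ZZ$. The ordinary integers are
called finite. We write $m\lesssim n$ if $m-n$ is bounded above by a finite
integer, $m\approx n$ if $m-n$ is finite, and $m\ll n$ if $n-m$ is positive and
infinite.

We use two standard facts \cite{Gol}. By the theorem of \L o\'s, first order
statements pass to the ultrapower and back. By overspill, a first order
property that holds for all finite indices holds for some infinite one. Thus
$P_n$, $\Pi_n$ and $\Psi_n$ are defined for every index and satisfy all the
formulas above. Connections and endomorphisms will now have entries in
$\Omega$, while their steps remain finite.

The field $C$ is algebraically closed. The subfield $K=C(x)$ of $\Omega$
consists of the elements whose numerator and denominator have finite degree.
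Put $\widehat K=C((1/x))$. If $f\in\Omega_\infty$ and $\deg f\lesssim0$, let
$\hat f\in\widehat K$ be the series formed by the terms of $f$ with finite
exponent. The map $f\mapsto\hat f$ is a homomorphism of $K$-algebras that
commutes with $\sigma_k$ and $D$, and $\hat f=0$ exactly when $\deg f\ll0$.

Lemma \ref{degrees} has two consequences.
\begin{itemize}
\item[(N1)] If $n$ is infinite and $\lambda\neq0$ is a row over $K$, then
$\deg(\lambda Y_n)\approx n$ and $\deg(\lambda E_n)\approx-n$.
\item[(N2)] If $m\not\approx n$, there is no line in $\Omega^2$ whose images
under $\Pi_m$ and $\Pi_n$ are both defined over $K$.
\end{itemize}
For (N2), take a generator of the line with coprime polynomial entries. Its
two images have coprime entries, so both would have finite degree.

A connection or endomorphism is \emph{bounded at $n$} if its matrix at the
index $n$ has entries in $K$. Its \emph{range} is the set of such $n$. By
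(\ref{degA}), if the range is not empty then $\deg\alpha,\deg\delta\lesssim0$,
and the range is the interval
\begin{equation}
\deg\eta\lesssim2n\lesssim-\deg\beta . \label{range}
\end{equation}
The ends of a range are defined up to finite integers.

\begin{lemma}\label{transfer}
Suppose that a connection has $\beta=0$, or is bounded both at $0$ and at an
infinite index. Then $\LL$ is Laguerre--Hahn for the corresponding operator
$D_k$ or $D$. If moreover $\eta=0$, then $\LL$ is semiclassical.
\end{lemma}

\begin{proof}
The first case is the theorem of \L o\'s. In the second case $\hat\beta=0$ by
(\ref{range}). So (\ref{beta}) is a nontrivial linear relation over $C[x]$
between series with complex coefficients. The existence of such a relation of
a given degree is a homogeneous linear system over $\CC$, so there is also one
over $\CC[x]$.
\end{proof}

\subsection{From holonomic equations to connections}

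Assume (\ref{hol}). It then holds for every index, with coefficients in $C[x]$
of degree at most $d$. Let $M(n)\subset\Omega$ be the $K$-span of all
$\partial^jP_n$ and $\partial^jP_{n-1}$, $j\geq0$. It is a difference or
differential module, spanned by the terms with $j\leq r$. We call $\dim_KM(n)$
the \emph{rank} of $n$.

\begin{lemma}\label{rank}
Every infinite index has rank at most $r$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a Picard--Vessiot ring of $M(n)$ \cite{PS1,PS2}. For each
submodule $M'$, the $K$-linear maps $M'\to\mathcal P$ commuting with $\partial$
form a $C$-space of dimension $\dim_KM'$. Suppose that the rank exceeds $r$.
For finite $j\geq0$, the element $P_{n+j}$ generates a proper submodule, so it
is annihilated by such a map $\phi_j\neq0$ on $M(n)$. We have
$P_{n+j}=\lambda_jY_n$, where $\lambda_j$ is a row of coprime polynomials of
degree $j$. Thus $\lambda_j\phi_j(Y_n)=0$ and $\phi_j(Y_n)\neq0$.

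Expand the vectors $\phi_j(Y_n)$ in a $K$-basis of $\mathcal P$. They lie in a
finite dimensional $C$-space, so their components in $K^2$ have numerators and
denominators of bounded degree. But a nonzero component of $\phi_j(Y_n)$ is
annihilated by $\lambda_j$. This is impossible for large $j$.
\end{proof}

Consider the operators $\ell=\sum_{j\leq r}\lambda_j\partial^j$, where the
$\lambda_j$ are rows of length two. Let $\RR(n)$ be the $\Omega$-span of the
compositions $\ell\,\Pi_n$, where $\ell$ has coefficients in $K$ and
$\ell Y_n=0$. Then
\[
\dim_\Omega\RR(n)=2r+2-\dim_KM(n)>0 .
\]

\begin{lemma}\label{extract}
\begin{enumerate}
\item For every index $n$ there is an infinite $L$ such that
$\RR(m)\subset\RR(n)$ whenever $|m-n|\leq L$. If $n$ is infinite, we may take
$L<n/2$.
\item Suppose that $\RR(m)=\RR(n)$ and $m\not\approx n$. Then $n$ has even
rank $2s>0$, and the rows of a unique matrix operator
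$\mathcal E=\partial^s-\sum_{j<s}B_j\partial^j$ belong to $\RR(n)$. The
operator
\[
\mathcal E_l=\sigma_s(\Pi_l)\,\mathcal E\,\Pi_l^{-1},\qquad\text{resp. }
\mathcal E_l=\Pi_l\,\mathcal E\,\Pi_l^{-1},
\]
annihilates $Y_l$ for every $l$, and has coefficients in $K$ for $l=m,n$.
\item If moreover $\partial=\sigma_1$, then $B_0\neq0$, and each nonzero
$\sigma_{-j}B_j$ is the value at $0$ of a connection of step $s-j$ that is
bounded at $m$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix a basis of $\RR(n)$ and consider the following first order property of
$L$: if $|m-n|\leq L$, if $\ell$ has polynomial coefficients of degree at most
$L$, and if $\ell Y_m=0$, then $\ell\,\Pi_m\in\RR(n)$. It holds for finite $L$,
because $\ell\,\Pi_m\Pi_n^{-1}$ then has coefficients in $K$. Apply overspill.

2. Let $s$ be the least order of a nonzero element of $\RR(n)$. The elements of
order at most $s$ are determined by their coefficient of $\partial^s$, so they
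form a space of dimension one or two. After composition with $\Pi_m^{-1}$ or
$\Pi_n^{-1}$, this space is defined over $K$. If it had dimension one, the
kernel of the leading coefficient (shifted by $-s$ in the discrete case) would
contradict (N2). So it is spanned by the rows of a unique monic operator
$\mathcal E$, and $\mathcal E_m$, $\mathcal E_n$ have coefficients in $K$. As
$Y_n\neq0$, we have $s>0$. By the minimality of $s$, the entries of
$\partial^jY_n$ with $j<s$ form a basis of $M(n)$.

3. If $B_0=0$, composing $\mathcal E_n$ with $\sigma_{-1}$ would lower the
order. The coefficient of $\partial^j$ in $\mathcal E_l$ is
$-\sigma_s(\Pi_l)B_j\sigma_j(\Pi_l)^{-1}$. By (N2), applied to the kernel, the
matrix $B_j$ cannot have rank one.
\end{proof}

\section{Discrete holonomic orthogonal polynomials}

\begin{theorem}\label{main}
A regular functional $\LL$ is $\Delta$-holonomic of some order if and only if
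it is $D_k$-Laguerre--Hahn for some positive integer $k$. If $k$ is the least
such integer, there are two cases:
\begin{enumerate}
\item $\LL$ is $D_k$-semiclassical, and the minimal order is $2k$.
\item $\LL$ is not $D_k$-semiclassical, and the minimal order is $4k$.
\end{enumerate}
\end{theorem}

In particular, equations of order two or three characterize the
$D_1$-semiclassical functionals. Equations of order four or five characterize
the functionals that are $D_1$-Laguerre--Hahn or $D_2$-semiclassical. The proof
takes the next four subsections.

\subsection{Growth of shifted products}

Fix a finite integer $\omega\geq1$ and put $\sigma=\sigma_\omega$. For a scalar
or matrix $A$ and a finite $\nu\geq0$, write
$A^{[\nu]}=\sigma^{\nu-1}(A)\cdots\sigma(A)A$.

Let $N\subset\widehat K$ be a finite dimensional $K$-space with a fixed basis.
For $u\in N\setminus\{0\}$ with coordinates $u_j$, and for
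$p\in C\cup\{\infty\}$, put
\[
\pol_pu=\max_j(-\ord_pu_j),\qquad h(u)=\sum_p\pol_pu,\qquad
\|u\|=\sum_p|\pol_pu| .
\]
The height $h(u)\geq0$ is the degree of the vector of coprime polynomials
proportional to $(u_j)$. Changing the basis or enlarging $N$ changes
$(\pol_pu)_p$ by a family of bounded $\ell^1$ norm.

Let $F$ be the union of the finitely generated extensions of $K$ in
$\widehat K$ that $\sigma$ maps into themselves. It is a field. The estimate
below is the usual functoriality of heights \cite[Chapter 2]{BG}.

\begin{lemma}\label{gauss}
The field $K$ is algebraically closed in $F$. If $u$ and $v$ run over the
nonzero elements of two finite dimensional $K$-subspaces of $F$, then
\[
\sum_p\left|\pol_p(uv)-\pol_pu-\pol_pv\right|=O(1).
\]
\end{lemma}

\begin{proof}
The algebraic closure of $K$ in one of these extensions is finite over $K$ and
stable under $\sigma$. Its branch points in $C$ form a finite set invariant
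under translation by $\omega$, so there are none. By the Riemann--Hurwitz
formula, this closure is $K$.

It follows that $F\otimes_K\overline K$ is a field. Hence the coordinates of
$uv$, which are bilinear forms $\phi_l(u,v)$, have no common zero over
$\overline K$ with $u\neq0$ and $v\neq0$. By the Nullstellensatz,
$(u_iv_j)^t=\sum_l\psi_{ijl}\phi_l$ for some $t$ and some forms $\psi_{ijl}$
over $K$ of bidegree $(t-1,t-1)$. So the term at $p$ is bounded in terms of the
orders at $p$ of the coefficients of the $\phi_l$ and $\psi_{ijl}$, and it
vanishes when these coefficients have no pole at $p$.
\end{proof}

We also need local invariants of the kind used by van Hoeij \cite{vH}. Let
$A\in GL_s(K)$ and let $\xi$ be a coset of $\omega\ZZ$ in $C$. A pair $(p,\nu)$
with $p\in\xi$ \emph{covers} $\xi$ if the points
$p,p+\omega,\ldots,p+(\nu-1)\omega$ include all poles of $A^{\pm1}$ in $\xi$.
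For each $\nu$ there are at least $\nu-O(1)$ such $p$. Up to translation, and
up to left and right factors that are regular and invertible, the germ of
$A^{[\nu]}$ at $p$ is the same for all covering pairs. We call $A$
\emph{unramified} at $\xi$ if this germ is regular and invertible. This holds
for all but finitely many $\xi$. For a scalar $f$, the order of the germ is
$\ord_\xi f=\sum_{p\in\xi}\ord_pf$.

Since $(\sigma(G)AG^{-1})^{[\nu]}=\sigma^\nu(G)A^{[\nu]}G^{-1}$, being
unramified is preserved by $A\mapsto\sigma(G)AG^{-1}$ for $G\in GL_s(K)$.
Taking instead $G=\Pi_m\Pi_n^{-1}$ shows that, for a connection of step
$\omega$, this property is the same at all indices of the range.

\begin{lemma}\label{gap}
Let $\tau\in\widehat K\setminus\{0\}$, and suppose that the $\tau^{[\nu]}$ span
a $K$-space of dimension at most $4$. Then either $\tau^{[12]}\in K$, or
$h(\tau^{[12\nu]})\geq\nu/400-O(1)$.
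\end{lemma}

\begin{proof}
The map $u\mapsto\tau\sigma u$ is semilinear and injective, and sends
$\tau^{[\nu]}$ to $\tau^{[\nu+1]}$. If $s$ is the dimension, then
$\tau^{[0]},\ldots,\tau^{[s-1]}$ is therefore a basis, and
\[
\tau^{[s]}=\sum_{j<s}a_j\tau^{[j]},\qquad a_j\in K,\quad a_0\neq0 .
\]
Let $I=\{s-j:a_j\neq0\}$ and $t=\gcd I$. Then $t$ divides $12$. Replacing
$(\sigma,\tau)$ by $(\sigma^t,\tau^{[t]})$, we may assume $t=1$. It is then
enough to prove that either $\tau\in K$ or
$h_\nu:=h(\tau^{[\nu]})\geq\nu/400-O(1)$.

Let $B$ be the companion matrix with last row $(a_0,\ldots,a_{s-1})$. The rows
of $B^{[\nu]}$ are the coordinate vectors of
$\tau^{[\nu]},\ldots,\tau^{[\nu+s-1]}$. Write the coordinate vector of
$\tau^{[\nu]}$ as $g_\nu v_\nu$, where $g_\nu\in K$ and $v_\nu$ has coprime
polynomial entries. As $v_{\nu+1}$ is proportional to $\sigma(v_\nu)B$, we have
$h_{\nu+1}=h_\nu+O(1)$. By Cramer's rule, $\sigma^\nu(a_j)g_{\nu+j}/g_{\nu+s}$
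is a quotient of two determinants formed from $v_\nu,\ldots,v_{\nu+s}$. So for
$i\in I$, the numerator and denominator of $g_{\nu+i}/g_\nu$ have degree at
most $4h_\nu+O(1)$. The set $I\subset\{1,2,3,4\}$ contains $1$ or two
consecutive integers. Hence we get the bound $8h_\nu+O(1)$ for
$g_{\nu+1}/g_\nu$. The height $H_\nu$ of the vector of all entries of
$B^{[\nu]}$ thus satisfies
\begin{equation}
H_\nu\leq25h_\nu+O(1). \label{Hh}
\end{equation}

Now $sH_\nu$ is the sum over $p\in C\cup\{\infty\}$ of the nonnegative integers
\[
\Lambda_p=\ord_p\det B^{[\nu]}-s\min_{i,j}\ord_pB^{[\nu]}_{ij}.
\]
Let $\vartheta=\max_j\deg a_j/(s-j)$. In the basis rescaled by the powers
$x^{j\vartheta}$, the matrix $x^{-\vartheta}B$ tends at infinity to a companion
matrix with nonzero last row, which is not nilpotent. Therefore
$\deg B^{[\nu]}=\vartheta\nu+O(1)$ and
$\Lambda_\infty=(s\vartheta-\deg a_0)\nu+O(1)$. The coefficient of $\nu$ is
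zero or at least $1/4$. For each coset, $\Lambda_p$ takes one value on all
covering pairs. If that coefficient or one of these values is positive, then
$H_\nu\geq\nu/16-O(1)$, and (\ref{Hh}) gives the claim.

Otherwise every germ is a scalar times a regular invertible matrix, and there
is $f\in K^\times$ such that $fB$ is unramified at every coset. Then
$\deg\det(fB)=0$, and $\Lambda_\infty=O(1)$ shows that $\deg(fB)^{[\nu]}$ is
bounded. The matrix $(fB)^{[\nu]}$ can have a pole at $p$ only if
$p,\ldots,p+(\nu-1)\omega$ include some, but not all, poles of $(fB)^{\pm1}$ in
that coset. In that case $p$ or $p+\nu\omega$ lies in a fixed finite set, and
the order of the pole is bounded. So there is a polynomial $q\neq0$ such that
all the matrices $q\,\sigma^\nu(q)\,(fB)^{[\nu]}$ are polynomial, of bounded
degree.

It follows that the orbit of $q$ under the $C$-linear map
$u\mapsto f\tau\sigma u$ spans a finite dimensional $C$-space. Let $u$ be an
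eigenvector in this space, with $f\tau\sigma u=\zeta u$. Then the shifts of
$q/u$ span a finite dimensional $C$-space. Since $\sigma-1$ lowers degrees,
some power of it annihilates $q/u$, so $q/u$ is a polynomial. Thus $u\in K$,
and $\tau\in K$.
\end{proof}

\subsection{Chains of connections}

For an infinite index $n$, put $y_n=(Y_n/P_n)^\wedge$ and
$e_n=(E_n/Q_{n-1})^\wedge$. Each of these vectors has one entry equal to $1$.
By (N1), its two entries are linearly independent over $K$. Also
$\det(y_n,e_n)\neq0$.

Let $A$ be a connection of step $\omega$, bounded at two indices $a\ll b$. By
(\ref{range}), $\deg\eta\lesssim2a$ and $\deg\beta\lesssim-2b$. The definition
of the symbol then gives $\hat\alpha\hat\delta=\det A$ and, for infinite $n$,
\begin{equation}
\begin{aligned}
A_ny_n&=\hat\alpha\,(\sigma Y_n/P_n)^\wedge &&\text{if }a\ll n\leq b,\\
A_ne_n&=\hat\delta\,(\sigma E_n/Q_{n-1})^\wedge &&\text{if }a\leq n\ll b.
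\end{aligned}\label{lead}
\end{equation}
The same formulas apply to the connection $A^{[\nu]}$ of step $\nu\omega$, with
$\sigma^\nu$, $\hat\alpha^{[\nu]}$ and $\hat\delta^{[\nu]}$.

By (\ref{lead}), $A_ny_n$ is proportional to $\sigma y_n$. So the second entry
of $y_n$ lies in $F\setminus K$, and it is transcendental over $K$ by Lemma
\ref{gauss}. We obtain a uniqueness property.
\begin{itemize}
\item[(U)] If $a\ll n\leq b$, two matrices in $GL_2(K)$ that send $y_n$ to
proportional vectors are proportional. In particular, two connections of the
same step, both bounded at $a$ and $b$, differ by a factor in $K^\times$.
\end{itemize}

For $f=cx^j(1+\epsilon x^{-1}+\cdots)\in\widehat K^\times$, put
$\epsilon(f)=\epsilon$. This defines a homomorphism to the additive group $C$,
and
\begin{equation}
\epsilon\big((\sigma f/f)^\wedge\big)=\omega\deg f\qquad
(f\in\Omega_\infty^\times). \label{eps}
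\end{equation}
Likewise $\epsilon(\sigma f/f)\in\omega\ZZ$ for $f\in\widehat K^\times$. For
$f\in K^\times$ we have $\epsilon(f)=-\sum_{p\in C}p\ord_pf$, so the numbers
$\ord_\xi f$ determine $\epsilon(f)$ modulo $\omega\ZZ$.

We call an index $n$ \emph{right regular} (resp.\ \emph{left regular}) with
step $k$ if some connection of step $k$ is bounded at $n$ and at some $m\gg n$
(resp.\ $m\ll n$). It is then also regular with any multiple of $k$.

\begin{proposition}\label{chain}
Let $\LL$ be $\Delta$-holonomic and let $\omega=12\omega_0$. There is no
monotone sequence $m_0,m_1,\ldots$ of infinite indices with infinite gaps,
together with connections $A^1,A^2,\ldots$ of step $\omega$, such that for all
$i\geq1$:
\begin{enumerate}
\item $A^i$ is bounded at $m_{i-1}$ and $m_i$;
\item $A^i$ and $A^{i+1}$ are not proportional;
\item $m_i$ is left and right regular with step $\omega_0$.
\end{enumerate}
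\end{proposition}

\begin{proof}
Suppose that there is such a chain. The terms $O(1)$ below are bounded in
$\nu$, but may depend on $i$.

\emph{Step 1: one interval.} Let $A=A^i$, let $a\ll b$ be the two indices
$m_{i-1},m_i$, and put $u_\nu=1/\hat\alpha^{[\nu]}$. Since $\det\Psi_a$ is
constant, (\ref{lead}) gives
\[
\det\big((\sigma^\nu Y_a/P_a)^\wedge,\ A_a^{[\nu]}e_a\big)
=u_\nu\,(\det A)^{[\nu]}\det(y_a,e_a).
\]
As $M(a)$ has finite dimension, so does the $K$-span of the $u_\nu$. This span
lies in $F$, because $\sigma u_\nu=u_{\nu+1}/u_1$.

Let $z_\nu$ be either entry of $A_b^{[\nu]}y_b$. Its coordinates, in the basis
formed by the entries of $y_b$, are a row of $A_b^{[\nu]}$. By (\ref{lead}),
$u_\nu z_\nu$ is the corresponding entry of $(\sigma^\nu Y_b/P_b)^\wedge$.
Iterating (\ref{hol}), we see that its coordinates have a common denominator
and numerators of degree at most $d\omega\nu+O(1)$. Hence
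$h(u_\nu z_\nu)\leq d\omega\nu+O(1)$ and
$\|u_\nu z_\nu\|\leq2d\omega\nu+O(1)$. Lemma \ref{gauss} now gives
\begin{equation}
h(u_\nu)\leq d\omega\nu+O(1),\qquad
\big|\,\|z_\nu\|-\|u_\nu\|\,\big|\leq2d\omega\nu+O(1). \label{bounds}
\end{equation}
In particular $\|u_\nu\|=O(\nu)$, since clearly $\|z_\nu\|=O(\nu)$.

\emph{Step 2: almost all the $\hat\alpha$ agree.} Let $n=m_i$ with $i\geq1$.
Denote by $A^-$ and $A^+$ the connections of the chain to the left and to the
right of $n$, and put $\tau=\hat\alpha^-/\hat\alpha^+$. By (\ref{lead}),
\begin{equation}
\det\big((A_n^-)^{[\nu]}y_n,\ (A_n^+)^{[\nu]}e_n\big)
=(\tau\det A^+)^{[\nu]}\det(y_n,e_n). \label{junction}
\end{equation}
The left side lies in the $K$-span of the four products of an entry of $y_n$
and an entry of $e_n$. The same argument applies to the two connections of step
$\omega_0$ given by condition 3. Their ratio $\tau_0$ therefore satisfies the
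hypothesis of Lemma \ref{gap} for the shift by $\omega_0$. By (U), their
twelfth iterates are proportional to $A^-$ and $A^+$. Thus $\tau$ is, up to a
factor in $K^\times$, the product of twelve consecutive shifts of $\tau_0$. So
either $\tau\in K$ or $h(\tau^{[\nu]})\geq\nu/400-O(1)$.

Since $u_\nu^+=u_\nu^-\tau^{[\nu]}$, Lemma \ref{gauss} gives
$h(u_\nu^+)=h(u_\nu^-)+h(\tau^{[\nu]})+O(1)$. Add these relations over any
finite number of consecutive $i$ and use (\ref{bounds}). We find that
$\tau\notin K$ for at most $400d\omega$ values of $i$.

Discard an initial part of the chain, and multiply the connections by elements
of $K^\times$. We may then assume that they all have the same $\hat\alpha$, and
hence the same $u_\nu$. By (\ref{bounds}), $\|z_\nu\|\leq c\nu+O(1)$ with $c$
independent of $i$. So $(\det A^i)^{[\nu]}$ has at most $2c\nu+O(1)$ poles, and
as many zeros. Counting over the covering pairs, we get
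\begin{equation}
|\ord_\xi\det A^i|\leq2c\qquad\text{for all }i\text{ and all cosets }\xi.
\label{orddet}
\end{equation}

\emph{Step 3: the contradiction.} Keep the notation of Step 2 and omit the
subscript $n$. By condition 2, the matrix $G=I-(A^+)^{-1}A^-$ is not scalar.
Formula (\ref{junction}) with $\nu=1$ and $\tau=1$ says that $\det(Gy,e)=0$.
The entries of $y$ are independent over $K$, and so are those of $e$. Hence
$Gy=ge$ with $g\in\widehat K^\times$, and $G$ is invertible. By (\ref{lead}),
\[
\sigma(G)A^-y=\hat\alpha\,(\sigma P_n/P_n)^\wedge\sigma(g)\,\sigma e,\qquad
A^+Gy=g\,\hat\delta^+(\sigma Q_{n-1}/Q_{n-1})^\wedge\,\sigma e .
\]
Property (U) yields $f\in K^\times$ with
\begin{equation}
\sigma(G)A^-=fA^+G. \label{gauge}
\end{equation}
Apply $\epsilon$ to the scalar factors above and to the determinant of
(\ref{gauge}). Using (\ref{eps}) and $\hat\alpha\hat\delta^+=\det A^+$, we
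obtain modulo $\omega\ZZ$
\[
2\epsilon(\hat\alpha)+2\omega n\equiv\epsilon(f)+\epsilon(\det A^+),\qquad
\epsilon(\det A^-)\equiv2\epsilon(f)+\epsilon(\det A^+).
\]
Eliminating $\epsilon(f)$ gives
\begin{equation}
\epsilon(\det A^i)+\epsilon(\det A^{i+1})\equiv
4\epsilon(\hat\alpha)+4\omega m_i\pmod{\omega\ZZ}. \label{cong}
\end{equation}

Since $A^-=A^+(I-G)$, we can rewrite (\ref{gauge}) as
$f\sigma(G^{-1})=A^+(G^{-1}-I)(A^+)^{-1}$. Let $X\neq0$ be the traceless part of
$G^{-1}$. It commutes with $I-G$, so
\[
f\,\sigma X=A^\pm X(A^\pm)^{-1},\qquad
f^{[\nu]}\sigma^\nu X=(A^\pm)^{[\nu]}X\big((A^\pm)^{[\nu]}\big)^{-1}.
\]
Suppose that one of $A^\pm$ is unramified at $\xi$. Choose a pair $(p,\nu)$
that covers $\xi$ for this matrix and for $f$, and such that $X$ is regular and
nonzero at $p$ and at $p+\nu\omega$. The last identity shows that
$\ord_\xi f=0$. By (\ref{gauge}), the other connection is unramified at $\xi$
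as well.

Consequently all the $A^i$ are unramified outside one finite set of cosets.
With (\ref{orddet}), this leaves only finitely many possibilities for
$\epsilon(\det A^i)$ modulo $\omega\ZZ$. But the right sides of (\ref{cong})
are pairwise distinct modulo $\omega\ZZ$, because the gaps are infinite.
\end{proof}

\subsection{The Riccati equation}

Let $\LL$ be $\Delta$-holonomic of order $r$. We prove the following claim by
induction on $j$: \emph{an index $n$ with $\dim\RR(n)=j$ is right regular with
step $\omega=12^jr!$, and it is also left regular with this step if it is
infinite.}

Take $L$ from Lemma \ref{extract}. If $\RR(m)=\RR(n)$ for some $m$ with
$n\ll m\leq n+L$, the same lemma shows that $n$ is right regular with a step at
most $r$, and this step divides $\omega$. Otherwise all these $m$ have
$\dim\RR(m)<j$. By induction they are regular on both sides with step
$\omega/12$.

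Suppose in this second case that $n$ is not right regular with step $\omega$.
Put $m_0=n+L$. Given $m_{i-1}$ with $n\ll m_{i-1}\leq m_0$, choose a connection
$A^i$ of step $\omega$ that is bounded at $m_{i-1}$ and at an infinitely smaller
index. It is not bounded at $n$. So its range has a left end $m_i$, and
$n\ll m_i\ll m_{i-1}$. Consecutive connections have different ranges, hence are
not proportional. This contradicts Proposition \ref{chain}.

Left regularity is proved in the same way, starting from $m_0=n-L$ and using
right ends. This proves the claim.

In particular, $0$ is right regular. By Lemma \ref{transfer}, $\LL$ is
$D_k$-Laguerre--Hahn for some $k$. Together with Proposition \ref{direct}, this
proves the first assertion of Theorem \ref{main}.

\subsection{The minimal order}

Equation (\ref{ric}) says that $\sigma_kS$ is the image of $S$ under a M\"obius
transformation over $\CC(x)$. The integers $k$ with this property form a group.
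Let $k$ be its positive generator. Let $A$ be a connection of step $k$ over
$\CC(x)$ with $\beta=0$. It is bounded at every index, and its symbol has
entries in $\CC((1/x))$.

\begin{lemma}\label{isolated}
Let $\tilde A$ be a connection of step $j$, bounded at two indices $a\ll b$.
Then $\tilde\beta=0$, and $k$ divides $j$.
\end{lemma}

\begin{proof}
By (U), $\sigma_j(A)\tilde A=f\sigma_k(\tilde A)A$ for some $f\in K^\times$.
The second columns of the symbols give
\[
\sigma_j(\alpha)\tilde\beta=f\sigma_k(\tilde\beta)\delta,\qquad
\sigma_j(\eta)\tilde\beta+\sigma_j(\delta)\tilde\delta
=f\sigma_k(\tilde\delta)\delta .
\]
Here $\deg\tilde\beta\ll0$ and $\deg\tilde\delta$ is finite. So the second
equation shows that $\epsilon(f)\in\ZZ$. If $\tilde\beta\neq0$, the first
equation and (\ref{eps}) give
\[
k\deg\tilde\beta=\epsilon(\sigma_j\alpha)-\epsilon(\delta)-\epsilon(f)\in\CC .
\]
This is impossible for an infinite integer. Thus $\tilde\beta=0$, and Lemma
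\ref{transfer} shows that $k$ divides $j$.
\end{proof}

Suppose that $\LL$ is $\Delta$-holonomic of order $r$. Choose an infinite index
$n$ with $\dim\RR(n)$ as small as possible. Then $\RR(n+L)=\RR(n)$, and Lemmas
\ref{rank} and \ref{extract} give an operator $\mathcal E$ of order $s$ with
$2s\leq r$. By Lemma \ref{isolated}, $k$ divides $s-j$ whenever $B_j\neq0$. In
particular $k$ divides $s$, so $r\geq2k$.

If $r<4k$, then $s=k$ and $B_0$ is the only nonzero $B_j$. The equation
$\sigma_kY_0=B_0Y_0$ says that this connection has $\eta=0$, and it has
$\beta=0$ by Lemma \ref{isolated}. So $\LL$ is $D_k$-semiclassical. With
Proposition \ref{direct}, this completes the proof of Theorem \ref{main}.

\subsection{Weights on the nonnegative integers}

In the setting of \cite{DM1}, only the first case of Theorem \ref{main} occurs.

\begin{corollary}\label{weights}
Let $\langle\LL,P\rangle=\sum_{x\geq0}P(x)\rho(x)$, where $\rho(x)>0$ for all
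$x\in\mathbb N_0$ and $\rho(x)=O(c^x)$ for some $0<c<1$. Then $\LL$ is
$\Delta$-holonomic if and only if, for some $k\geq1$, the quotient
$\rho(x+k)/\rho(x)$ agrees with a rational function for all large $x$. If $k$
is the least such integer, the minimal order is $2k$.
\end{corollary}

\begin{proof}
Suppose that $S$ satisfies (\ref{ric}) with step $k$, and let
$f(z)=\sum_x\rho(x)/(x-z)$. The absolute moments of order $j$ of $\rho$ and of
its translate are $O(R^jj!)$ for some $R$. Hence $S$ and $\sigma_kS$ are Gevrey
asymptotic expansions of order one of $f(z)$ and $f(z+k)$ in the sector
$|\arg(-z)|<3\pi/4$. Such expansions can be added and multiplied, and by
Watson's theorem they determine the function in a sector of opening greater
than $\pi$ \cite{Bal}. So the meromorphic function $f$ satisfies (\ref{ric}).

The double poles at $x\in\mathbb N_0$ give $c_0(x)\rho(x)\rho(x+k)=0$, and thus
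$c_0=0$. The residues then give $c_1(x)\rho(x+k)+c_2(x)\rho(x)=0$, where
$c_1\neq0$ because $S$ is not rational.

Conversely, suppose that such a relation holds for large $x$. After
multiplication by a polynomial it holds on all of $\ZZ$, with $\rho=0$ on the
negative integers. It is then a Pearson equation for $D_k$. Now apply Theorem
\ref{main}.
\end{proof}

Every positive even number is a minimal order. To obtain $2k$, double the
Charlier weight at the multiples of $k$.

\section{Differential equations}

\begin{theorem}\label{cont}
For a regular functional $\LL$, the following are equivalent:
\begin{enumerate}
\item $\LL$ is $D$-Laguerre--Hahn.
\item $\LL$ is $D$-holonomic of order $4$.
\item $\LL$ is $D$-holonomic of order $5$.
\end{enumerate}
\end{theorem}

By Proposition \ref{direct}, it is enough to show that 3 implies 1. In the next
three subsections we assume (\ref{hol}) with $\partial=D$ and $r=5$, and we
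assume that $\LL$ is not $D$-Laguerre--Hahn.

\subsection{Blocks of indices}

An infinite index $n$ has rank between $2$ and $5$, by (N1) and Lemma
\ref{rank}. If the rank were $2$, then $Y_n'=A_nY_n$ with $A_n\in M_2(K)$. The
connection $D-A$ would have $\eta=0$, so it would be bounded at $0$ by
(\ref{range}). This is excluded by Lemma \ref{transfer}. If the rank is odd,
Lemma \ref{extract} shows that every $m\not\approx n$ with $|m-n|\leq L$ has
larger rank. So rank $5$ does not occur, and around an index of rank $3$ all
these $m$ have rank $4$.

Let $m$ be an infinite index of rank $4$. Then $\RR$ is constant on an interval
$[m-L,m+L]$ with $L$ infinite. Completing the square in the operator
$\mathcal E$ of Lemma \ref{extract}, we obtain a differential connection $\DD$
and an endomorphism $\Theta$ such that
\begin{equation}
\DD^2Y=\Theta Y \label{second}
\end{equation}
at every index. The \emph{block} of $m$ is the intersection of the ranges of
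$\DD$ and $\Theta$. By (\ref{range}) and Lemma \ref{transfer}, it has two ends
$a$ and $b$, with $0\ll a\ll m\ll b$.

The space $\RR(m)$ is spanned by the rows of the operators $D^j\mathcal E$,
$j\leq3$. So $\RR(l)\supset\RR(m)$ for every $l$ in the block. If $l$ has rank
$4$, equality holds and $l$ has the same block. It follows that both ends of a
block have rank $3$, and that distinct blocks share no index of rank $4$.

Let $n$ be the right end of a block, and take $L$ for this $n$. The left end
$a'$ of the block of $n+L$ has rank $3$, so $a'\lesssim n$. If $a'\ll n$, the
two blocks would share an index of rank $4$. Hence \emph{there are two blocks
with a common end $n$, one on each side of it.} We shall show that this is
impossible.

\subsection{The ends of a block}

We call $f\in\Omega^\times$ \emph{hyperexponential} if $f'/f\in K$. A
differential module of rank one over $K$ has a generator $f$ with $f'=gf$,
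$g\in K$. Its \emph{exponent} is the coefficient of $1/x$ in the expansion of
$g$ at infinity, taken in $C/\mathbb Q$. Exponents add under tensor products.
The module $K\sqrt\varphi$, with $\varphi\in K^\times$, has exponent zero. If
$f$ is hyperexponential, the exponent of $Kf$ is the class of $\deg f$. Two
degrees have the same class only if their difference is finite.

Let $n$ be one of the ends $a\ll b$ of a block. Put $M=M(n)$ and
$V=KP_n+KP_{n-1}$, and omit the subscript $n$. The four entries of $Y$ and
$\DD Y$ span $M$. So, up to a factor, they satisfy exactly one relation
\begin{equation}
\lambda\DD Y=\mu Y, \label{rel}
\end{equation}
where $\lambda\neq0$ and $\mu$ are rows over $K$. Put $p=\lambda Y$. The line
$Kp=\{f\in V:f'\in V\}$ depends only on $n$, and $\deg p\approx n$ by (N1).

\begin{lemma}\label{ends}
One of the following holds.
\begin{enumerate}
\item[(A)] $p$ is not hyperexponential, and $M\cong M^*\otimes Kw$, where $w$
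is hyperexponential and $\deg w\approx2a$.
\item[(B)] $p$ is hyperexponential, $\lambda'+\lambda A\in K\lambda$, and
$M\setminus V$ contains a hyperexponential element $\chi$ with
$\det(Y,\DD Y)=p\chi$.
\item[(C)] $M\setminus V$ contains a hyperexponential element $\chi$ such that
$W=M/K\chi$ satisfies $W\cong W\otimes K\sqrt\varphi$, where $\varphi\in K$ is
not a square.
\end{enumerate}
In cases (B) and (C), $\deg\chi\approx n$ if $n$ is the left end, and
$\deg\chi\ll n$ if $n$ is the right end.
\end{lemma}

\begin{proof}
For a row $\lambda$ put $\DD\lambda=\lambda'+\lambda A$, so that
$(\lambda Z)'=(\DD\lambda)Z+\lambda\DD Z$. Differentiate (\ref{rel}) and use
(\ref{second}). The result must be a multiple of (\ref{rel}). Hence, for some
$c\in K$,
\begin{equation}
\DD\lambda=c\lambda+\mu,\qquad\DD\mu=c\mu+\lambda\Theta. \label{adj}
\end{equation}
Thus $p'=cp+2\mu Y$, and $p$ is hyperexponential exactly when
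$\mu\in K\lambda$.

\emph{Suppose that $\Theta$ is scalar.} The block is then the range of $\DD$.
So $w=\det(Y,\DD Y)=\eta\det\Psi$ satisfies $\deg w\approx2a$. By
(\ref{second}), $w'=(\operatorname{tr}A)w$.

If $\lambda$ and $\mu$ are independent, then $p$, $q=\mu Y$ and $t=\mu\DD Y$
form a basis of $M$, and
\[
p'=cp+2q,\qquad q'=cq+\Theta p+t,\qquad t'=ct+2\Theta q .
\]
So the nondegenerate element $pt-q^2$ spans a submodule of $\mathrm{Sym}^2M$.
Its value in $\Omega$ lies in $K^\times w$. This gives (A).

If $\mu=f\lambda$, choose a row $\lambda_2$ over $K$ such that the matrix with
rows $\lambda,\lambda_2$ has determinant $1$. Then $w=p\chi$ with
$\chi=\lambda_2\DD Y-f\lambda_2Y$. We have $\chi\notin V$, because the rank is
$3$. Since $\deg\chi\approx2a-n$, this gives (B) and the assertion on degrees.

\emph{Suppose that $\Theta$ is not scalar.} Let $K_1$ be the $K$-algebra of
endomorphisms bounded at $a$ and $b$. By (N2), its nonzero elements are
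invertible. Since it acts on $K^2$, it is a quadratic field $K[J]$, where $J$
is traceless and $J^2=\varphi$ is not a square in $K$. The commutator $[\DD,J]$
is a traceless element of $K_1$, hence a multiple of $J$. From $J^2=\varphi$ we
get $[\DD,J]=(\varphi'/2\varphi)J$.

Write $\mu=\lambda\theta$ with $\theta\in K_1$. Then (\ref{adj}) gives
$\Theta=\theta^2+[\DD,\theta]$. So $Z=(\DD-\theta)Y$ satisfies
$\DD Z=-\theta Z$. By (\ref{rel}), $\lambda Z=0$, and therefore $Z=\chi v$ with
$v\neq0$ a vector over $C[x]$. As the rank is $3$, we have
$\chi\in M\setminus V$. The equation for $Z$ shows that $\chi$ is
hyperexponential. Modulo $K\chi$ we have $\DD Y=\theta Y$ and
$\DD(JY)=(\theta+\varphi'/2\varphi)JY$. The entries of $Y$ and those of $JY$
are two bases of $W$, and this gives (C).

It remains to compute the degrees. Denote the objects attached to the two ends
by $\theta^a,\chi^a,Z^a$ and $\theta^b,\chi^b,Z^b$. Each $Z^n$ is defined at
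every index $l$ and satisfies $Z^n_{l+1}=T_lZ^n_l$. By Lemma \ref{degrees},
$\deg Z^n_l\approx\deg\chi^n+|l-n|$. Since $\deg Z^b_a\lesssim a$, we get
$\deg\chi^b\lesssim2a-b\ll b$. By (N2), $\theta^a\neq\theta^b$. So, by (N1),
$Z^a_b=Z^b_b+(\theta^b-\theta^a)Y_b$ has degree $\approx b$. Hence
$\deg\chi^a\approx a$.
\end{proof}

\subsection{Two adjacent blocks}

Let $n$ be the common end of two blocks. We mark the objects of the left and
right blocks with $-$ and $+$. By Lemma \ref{ends}, those that are defined
satisfy
\begin{equation}
\deg w^-\ll2n,\quad\deg w^+\approx2n,\quad\deg\chi^-\ll n,\quad
\deg\chi^+\approx n. \label{four}
\end{equation}
In case (C), if $W$ has a composition factor $N$ of rank one, then its two
factors are $N$ and $N\otimes K\sqrt\varphi$, which have the same exponent.

\emph{Suppose that $p$ is not hyperexponential.} Each block is in case (A) or
(C), and there are three possibilities.
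\begin{enumerate}
\item Both are in case (A). Then $(\det M)^{\otimes2}$ is isomorphic to
$K(w^-)^3$ and to $K(w^+)^3$. This contradicts (\ref{four}).
\item Both are in case (C). Let $\kappa^-\neq\kappa^+$ be the exponents of
$\chi^-$ and $\chi^+$. Since $K\chi^+$ embeds in $M/K\chi^-$, the composition
factors of $M$ have exponents $\kappa^-,\kappa^+,\kappa^+$. By symmetry they
have exponents $\kappa^+,\kappa^-,\kappa^-$, a contradiction.
\item One block is in case (A), with $w$ of exponent $\upsilon$, and the other
is in case (C), with $\chi$ of exponent $\kappa$. By (\ref{four}),
$\upsilon\neq2\kappa$. By (A), $M$ has a factor of rank one with exponent
$\upsilon-\kappa$, and this must be a factor of $W$. So the exponents of $M$
are $\kappa,\upsilon-\kappa,\upsilon-\kappa$. This list is not invariant under
$z\mapsto\upsilon-z$, which contradicts (A).
\end{enumerate}

\emph{Suppose that $p$ is hyperexponential.} Each block is in case (B) or (C).
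No two of $p,\chi^-,\chi^+$ are proportional over $K$. Since the field of
constants of $\Omega$ is $C$, they generate pairwise nonisomorphic modules, and
so they form a basis of $M$.

If the left block is in case (C), then $W\cong Kp\oplus K\chi^+$, and therefore
$K\chi^+\cong Kp\otimes K\sqrt\varphi$. Thus $(\chi^+/p)^2\in K$. An element of
$\Omega$ whose square lies in $K$ has numerator and denominator of finite
degree. So $\chi^+/p\in K$, which is false. The same argument applies to the
right block. Hence both blocks are in case (B).

The space $V$ contains neither $\chi^-$ nor $\chi^+$. After multiplying these
by elements of $K^\times$, we may assume that $\chi^-+\chi^+=\lambda_2Y$ for a
row $\lambda_2$ over $K$. Since $\DD^+\lambda\in K\lambda$, there are
$f_0\neq0$, $f_1$, $f_2$ in $K$ such that, for every vector $Z$ with
$\lambda Z\neq0$,
\begin{equation}
\det(Z,\DD^+Z)=f_0\,(\lambda Z)^2(\zeta'-f_1\zeta-f_2),\qquad
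\zeta=\lambda_2Z/\lambda Z. \label{slope}
\end{equation}

Take $Z=Y$. By (B), $p(\zeta'-f_1\zeta-f_2)\in K\chi^+$. Comparing the
coefficients of $p$ and of $\chi^-$, we find that $f_2=0$ and that $f_1$ is the
logarithmic derivative of $\chi^-/p$. So the coefficient of $1/x$ in $f_1$ is
the infinite integer $\deg\chi^--\deg p$.

Now take $Z=E_n$. The left side of (\ref{slope}) is $-\beta^+\det\Psi$, of
degree $\ll-2n$. By (N1), $\deg(\lambda E_n)\approx-n$ and $\deg\zeta$ is
finite. Hence $\hat\zeta'=f_1\hat\zeta$ with $\hat\zeta\neq0$. So the
coefficient of $1/x$ in $f_1$ is the finite integer $\deg\zeta$. This
contradiction proves Theorem \ref{cont}.

\subsection{An example of order six}

Magnus \cite{Mag95} found a discrete measure with dense support whose
orthogonal polynomials are short combinations of Chebyshev polynomials. The
following example is a variant of his. We have not seen this construction
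applied to the present question.

\begin{theorem}\label{six}
The positive definite functional
\[
\langle\LL,P\rangle=\sum_{m\in\ZZ}\frac{P(\cos m)}{1+m^2}
\]
is $D$-holonomic of minimal order $6$, and it is not $D$-Laguerre--Hahn.
\end{theorem}

\begin{proof}
All indices in this proof are finite. Let $t_j(\cos\theta)=\cos j\theta$ be the
Chebyshev polynomials, and put $\theta_j=\arccos(\cos j)$. The points
$\theta_0=0,\theta_1,\ldots$ of $[0,\pi]$ are distinct, since $\pi$ is
irrational. The Fourier series of $\cosh(\pi-\theta)$ on $[0,2\pi]$ gives
$\langle\LL,t_jt_l\rangle=g(\theta_j,\theta_l)$, where $g$ is symmetric and
\[
g(\theta,\phi)=\frac{\pi\cosh\theta\,\cosh(\pi-\phi)}{\sinh\pi},\qquad
0\leq\theta\leq\phi\leq\pi .
\]

Let $n\geq1$, and let $\theta_i<\theta_n<\theta_j$ be the neighbours of
$\theta_n$ among $\theta_0,\ldots,\theta_{n-1}$. For each $l<n$, the function
$g(\cdot,\theta_l)$ solves $y''=y$ on $[\theta_i,\theta_j]$. Therefore
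\[
t_n-\frac{\sinh(\theta_j-\theta_n)}{\sinh(\theta_j-\theta_i)}\,t_i
-\frac{\sinh(\theta_n-\theta_i)}{\sinh(\theta_j-\theta_i)}\,t_j
\]
is orthogonal to $t_0,\ldots,t_{n-1}$, and is a multiple of $P_n$. If
$\theta_n$ has no right neighbour, the same holds for
$t_n-t_i\cosh(\pi-\theta_n)/\cosh(\pi-\theta_i)$, and we put $j=i$. With
$\Gamma=(1-x^2)D^2-xD$, we get
\[
(\Gamma+n^2)(\Gamma+i^2)(\Gamma+j^2)P_n=0 .
\]
This is (\ref{hol}) with $r=d=6$.

The series $S$ converges for $|x|>1$ to the Cauchy transform of the measure,
which is analytic off $[-1,1]$. If this function satisfied (\ref{ric}) with
$c_1\neq0$, it would continue meromorphically from the upper half plane to any
disc centred on the real axis that contains no zero of $c_1$. But it tends to
infinity as $x$ tends vertically to any of the points $\cos m$, and these are
dense in $[-1,1]$. So $\LL$ is not $D$-Laguerre--Hahn. By Theorem \ref{cont},
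its minimal order is $6$.
\end{proof}

\section{Concluding remarks}

On the uniform lattice, holonomic equations of arbitrary order lead to the
Laguerre--Hahn functionals and to no others. The recurrence coefficients of
every such sequence therefore satisfy Laguerre--Freud equations, namely the
relations $A_{n+1}T_n=\sigma_k(T_n)A_n$ with $A_n$ of bounded degree. For the
weights of Corollary \ref{weights}, the Pearson equation used in
\cite{DM1,DM2} accounts for all holonomic families, provided that its step is
allowed to be any positive integer.

Some questions remain. Our proof gives no explicit bound for the degrees in the
Riccati equation. We have not classified the $D$-holonomic functionals of order
six or more, and it is natural to ask whether those outside the Laguerre--Hahn
class are all built from finite gap recurrences, as the example of Theorem
\ref{six} is built from the Chebyshev recurrence. Finally, the same problem can
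be posed on nonuniform lattices.

\end{document}
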